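\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\df}{\stackrel{\rm def}{=}}
\newcommand{\of}[1]{\left( #1 \right)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}

\title{Finiteness in the Problem of Erd\H{o}s on the Minimum Number of Cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How few $k$-cliques can an $n$-vertex graph have if it contains no independent
set of size $l$? This question of Erd\H{o}s has been answered for eleven pairs
$k,l\geq 3$, and each time the optimum is obtained from a small graph by
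replacing its vertices with cliques. We prove that this is always so: for all
$k,l$ and $n$, the minimum is attained by such an expansion of a graph whose
order is bounded by a computable function of $k$ and $l$. Every extremal graph
has this form, apart from edges lying in no $k$-clique, and every almost
extremal graph is close to this form in edit distance. It follows that the
limiting clique density is an algebraic number that can be computed exactly.
Our bound on the order is very large (of Ackermann type).
\end{abstract}

\section{Introduction} \label{sec:intr}

By Ramsey's theorem, a large graph without independent sets of size $l$ must
contain $k$-cliques. In 1962 Erd\H{o}s \cite{Erd} asked how many, and suggested
that the disjoint union of $l-1$ equal cliques might be optimal. This is true
for $k=2$ by Tur\'an's theorem, and for $k=l=3$ \cite{Goo,Lor}. Nikiforov
\cite{Nik} showed, however, that it fails for all but finitely many pairs
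$k,l\geq 3$. Later solutions have come from flag algebra computations, one pair
at a time \cite{DHMNS,PV,PPSS,BP}. The current list (see
\cite[Theorems 1, 2]{BP}) consists of $(3,l)$ with $3\leq l\leq 7$, $(k,3)$ with
$4\leq k\leq 8$, and $(4,5)$. The optimal graphs are disjoint unions of cliques,
or are built from $C_5$, the complement of the Clebsch graph, or the Ramsey
graph on 13 vertices.

What these answers share is that each is described by a graph whose order does
not grow with $n$. Das, Huang, Ma, Naves and Sudakov \cite{DHMNS} asked whether
for large $n$ the solution always comes from a Ramsey graph with parameters
depending only on $k$ and $l$. The Clebsch example of Pikhurko and Vaughan
\cite{PV} shows that Ramsey graphs of maximum order do not suffice. This leaves
the structural part of the question: does {\em some} bounded graph always work?
To the best of our knowledge this was open, even asymptotically, for every pair
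outside the list above. Nothing in the statement of the problem excludes
iterated, geometric or random-like optima, and the same question for Ramsey
multiplicity is singled out as a central one in \cite{PPSS}. In this paper we
answer it affirmatively for the problem of Erd\H{o}s.

\bigskip
We turn to definitions. Throughout, $k,l\geq 3$ are fixed, $\kappa(G)$ is the
number of $k$-cliques in $G$, and
$$
f(n,k,l)\df\min\{\kappa(G) : |V(G)|=n,\ \alpha(G)<l\},\qquad
c_{k,l}\df\lim_{n\to\infty} f(n,k,l)\Big/\binom nk .
$$
The limit exists since the ratio is non-decreasing. Graphs attaining the minimum
are {\em extremal}. An {\em expansion} of a graph $F$ is obtained by replacing
its vertices with disjoint cliques and its edges with complete bipartite graphs.
Our main result (Theorem \ref{thm:main}) gives a constant $C(k,l)$ such that, for
every $n$, every edge-minimal extremal graph is an expansion of a graph on at
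most $C(k,l)$ vertices.

\begin{remark} \label{rem:consequences}
For the solved pairs one knows the value of $c_{k,l}$, the structure of extremal
graphs, and stability. All three have counterparts for arbitrary $k,l$
(Corollaries \ref{cor:exact}--\ref{cor:stability}). We also show that graph
limits offer no further optima: every extremal graphon comes from a finite graph
(Theorem \ref{thm:graphon}).
\end{remark}

\begin{remark}
Edge-minimality is needed, since for $k=l=3$ a matching can be added between the
two cliques at no cost. Also, $C(k,l)$ must tend to infinity with $k$. Indeed,
expansions of a graph on $C$ vertices have limiting clique density at least
$C^{1-k}$. On the other hand, a graph with $q$ vertices and clique number $\omega$
gives density at most $2^q(\omega/q)^k$, and $\omega/q$ can be arbitrarily small
when $\alpha=2$.
\end{remark}

\begin{remark} \label{rem:method}
Our starting point is the finiteness theorem of Razborov \cite[\S 4]{Raz}. It
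says that if in a weighted triangle-free graph all non-adjacent pairs have common
neighbourhoods of measure at least $a$, then the number of twin classes is
bounded in terms of $a$. Razborov deduced that the supremum in his extremal
problem is a maximum, and that graphons give nothing new. Liu, Shangguan, Skokan
and Xu \cite{LSSX} proved a similar bound for $K_r$-free graphs.

The idea we take from \cite{Raz} is that a {\em gap} in the sizes of common
neighbourhoods forces vertices to be twins. Differences between vertices come
with witnesses, and along a nested chain of sets the room for these witnesses
runs out. In our problem no gap is given, and the theorems of \cite{Raz,LSSX} do
not apply: a witness may be a single set of $l-2$ vertices, and common
neighbourhoods may have any size between $2$ and $n$. We use extremality to
produce a substitute for the gap at every scale (Sections \ref{sec:exchange}
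and \ref{sec:halving}). Then we use the witnesses to bound the number of scales
(Section \ref{sec:termination}).

Extremality enters through Zykov's symmetrization \cite{Zyk}, carried to the
second order. Positivity of the second variation is a familiar tool in the study
of energy-minimizing measures, see e.g.\ \cite{FS}.
\end{remark}

\section{Preliminaries} \label{sec:prel}

It is convenient to make adjacency reflexive. We let $N[x]$ be the closed
neighbourhood of $x$, write $x\sim y$ for $y\in N[x]$, and put
$$
s(x,y)\df |N[x]\cap N[y]|,\qquad d(x,y)\df |N[x]\triangle N[y]|.
$$
An {\em edge} still has two distinct ends. Vertices $x,y$ are {\em twins} if
$N[x]=N[y]$, and a graph is {\em twin-free} if no two distinct vertices are
twins. Taking expansions does not increase $\alpha$.

A {\em weighted graph} $(F,\mu)$ is a finite graph with a strictly positive
probability measure on its vertices. Let
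$$
\Lambda_F(\mu)\df\sum \mu(v_1)\cdots\mu(v_k),
$$
where the sum is over all $(v_1,\ldots,v_k)$ with $v_i\sim v_j$ for all $i,j$.
This is the limiting clique density in expansions of $F$ with part ratios $\mu$.
Hence $\Lambda_F(\mu)\geq c_{k,l}$ whenever $\alpha(F)<l$. If equality holds, we
call $(F,\mu)$ {\em optimal}.

A graph with $\alpha(G)<l$ is {\em critical} if deleting any edge creates an
independent set of size $l$. We let $R\df R(k,l)$ be the Ramsey number.

\begin{lemma} \label{lem:basic}
Let $\alpha(G)<l$.
\begin{enumerate}
\item[(a)] If $1\leq j\leq k$, then every set $S$ of at least $R$ vertices
contains at least $(|S|/R)^j$ cliques of size $j$. In particular,
$c_{k,l}\geq R^{-k}$.
\item[(b)] For every vertex $x$ and $\sigma>0$, at most $l\sigma$ vertices
$y\in N[x]$ satisfy $s(x,y)\leq\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every $R$-subset of $S$ contains a $j$-clique, so double counting gives at least
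$\binom{|S|}j/\binom Rj\geq(|S|/R)^j$ of them. For (b), take a maximal
independent subset $I$ of the set in question. That set is covered by the fewer
than $l$ sets $N[x]\cap N[z]$ $(z\in I)$, each of size at most $\sigma$.
\end{proof}

Let $A_1,A_2\subseteq V(G)$ be disjoint and of the same size. The two
{\em symmetrizations} $G_1,G_2$ of $G$ along $(A_1,A_2)$ are defined as follows:
to get $G_i$, delete $A_{3-i}$ and replace every vertex of $A_i$ with a pair of
twins.

\begin{lemma} \label{lem:extremal}
Let $G$ be extremal, with $n\geq R$ vertices. Then
\begin{equation} \label{eq:degree}
|N[x]|\geq n/R^2\quad (x\in V(G)),
\end{equation}
and for any $A_1,A_2$ as above,
\begin{equation} \label{eq:convex}
\kappa(G_1)+\kappa(G_2)\geq 2\kappa(G).
\end{equation}
\end{lemma}
\begin{proof}
Both $G_i$ have $n$ vertices and $\alpha(G_i)<l$, which gives \eqref{eq:convex}.
By Lemma \ref{lem:basic}(a), some vertex $v$ lies in at least $n^{k-1}/R^k$
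cliques of size $k$. If $v\neq x$, then replacing $v$ with a twin of $x$ destroys
these cliques and creates at most $|N[x]|^{k-1}$ new ones. Thus
$|N[x]|^{k-1}\geq n^{k-1}/R^k$, which is also clear for $v=x$. This implies
\eqref{eq:degree}.
\end{proof}

\section{The statement of the main result}

\begin{theorem} \label{thm:main}
There is a computable function $C(k,l)$ such that the following holds for all
$k,l\geq 3$.
\begin{enumerate}
\item[(a)] For every $n$, every critical extremal graph on $n$ vertices is an
expansion of a graph on at most $C(k,l)$ vertices.
\item[(b)] Every optimal twin-free weighted graph has at most $C(k,l)$ vertices.
\end{enumerate}
\end{theorem}

\section{Finiteness in the limit, and consequences} \label{sec:limit}

We first establish the results announced in Remark \ref{rem:consequences}. The
proof of Theorem \ref{thm:main} does not depend on this section. For the language
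of graph limits we refer to \cite{Lov}.

Let $c\df c_{k,l}$. If a graphon $W$, on any probability space, satisfies
$t(K_l,1-W)=0$, then $W$-random graphs almost surely have $\alpha<l$, and hence
$t(K_k,W)\geq c$. If equality holds, we call $W$ {\em extremal}. Given $(F,\mu)$,
split $[0,1]$ into sets $V_v$ of measure $\mu(v)$, and let $W_{F,\mu}$ be $1$ on
$V_u\times V_v$ if $u\sim v$, and $0$ otherwise.

\begin{theorem} \label{thm:graphon}
Every extremal graphon on $[0,1]$ is a.e.\ equal to a graphon of the form
$W_{F,\mu}$, where $(F,\mu)$ is optimal and twin-free.
\end{theorem}
\begin{proof}
Let $W$ be extremal, and let $W'$ be the indicator of $\{W=1\}$. Then $W'\leq W$,
and $1-W'$ has the same support as $1-W$, so $W'$ is extremal too. If
$W'=W_{F,\mu}$, then $W=W'$ a.e., because any extra mass between two parts would
increase the density of $K_k$. So we can assume that $W$ is $\{0,1\}$-valued.

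Let $N(x)\df\{y: W(x,y)=1\}$, let $\tau_j(A)$ be the measure of those tuples in
$A^j$ that form cliques, and put
$$
M(x,y)\df W(x,y)\,\tau_{k-2}(N(x)\cap N(y)).
$$
Let $g$ be bounded, with $\int g=0$. With respect to the measure
$(1+\epsilon g)\,dx$, the density of $K_k$ is
$$
c+k\epsilon\iint M(x,y)g(x)\,dx\,dy+
\binom k2\epsilon^2\iint M(x,y)g(x)g(y)\,dx\,dy+O(\epsilon^3),
$$
and it is at least $c$. Therefore $\int M(x,y)\,dy=c$ a.e., and $M$ is positive
semi-definite on functions of mean zero. Since the constant function is an
eigenfunction with eigenvalue $c>0$, $M$ is positive semi-definite on all of
$L^2$.

Let $M=\sum_i\lambda_ie_i\otimes e_i$ be the spectral decomposition. For every
interval $J$, the sum $\sum_i\lambda_i\of{|J|^{-1}\int_Je_i}^2$ is the average of
$M$ on $J\times J$, so it is at most $1$. By Lebesgue's differentiation theorem,
$\psi_x\df(\sqrt{\lambda_i}e_i(x))_i$ lies in the unit ball of $\ell^2$ for
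a.e.\ $x$. We have $M(x,y)=\ip{\psi_x}{\psi_y}$ a.e.

Let $\nu$ be the distribution of $\psi_x$, and let $S$ be its closed support. By
continuity,
\begin{equation} \label{eq:rowsum}
\ip ab\geq 0\quad(a,b\in S),\qquad \int\ip ab\,d\nu(b)=c\quad (a\in S).
\end{equation}
In particular $\|a\|\geq c$ on $S$, so any two points in a ball of radius $c/2$
in $S$ have positive inner product. Cover $S$ by countably many such balls, and
let $B_i\subseteq[0,1]$ be their preimages. Then $W=1$ a.e.\ on $B_i\times B_i$.
For a.e.\ $(x,y)$ with $W(x,y)=1$ and $y\in B_i$, the set $N(x)\cap B_i$ has
positive measure, and so $M(x,y)>0$.

Thus $W$ is a.e.\ the indicator of $\ip{\psi_x}{\psi_y}>0$. From now on we view
it as a graph on $(S,\nu)$, with the {\bf open} neighbourhoods
$N(a)=\{b\in S:\ip ab>0\}$. For a.e.\ adjacent pair,
\begin{equation} \label{eq:gram}
\ip ab=\tau_{k-2}(N(a)\cap N(b)).
\end{equation}

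\begin{claim} \label{clm:continuity}
For all $a,a'\in S$,
$$
\nu(N(a)\setminus N(a'))\leq R\of{\int|\ip{a-a'}b|\,d\nu(b)}^{1/(k-1)}.
$$
\end{claim}
\begin{proof}[Proof of Claim \ref{clm:continuity}]
Let $A\df N(a)\setminus N(a')$. Almost every $R$-tuple from $A$ contains a
$(k-1)$-clique, so $\tau_{k-1}(A)\geq(\nu(A)/R)^{k-1}$. For a.e.\ $a$ and every
$a'$, \eqref{eq:gram} gives
$$
\tau_{k-1}(A)\leq\int_A\ip ab\,d\nu(b)=\int_A\ip{a-a'}b\,d\nu(b).
$$
An arbitrary $a\in S$ is a limit of such points $a_i$. Since
$N(a)\subseteq\liminf N(a_i)$, Fatou's lemma finishes the proof.
\end{proof}

So $a\mapsto N(a)$ is continuous in measure, and \eqref{eq:gram} holds for
{\bf all} adjacent pairs, including $a=b$. Consequently,
\begin{equation} \label{eq:link}
\tau_{k-1}(N(a))=c\quad(a\in S)
\end{equation}
by \eqref{eq:rowsum}. Expanding $\|a-a'\|^2$ by \eqref{eq:gram}, we also get
\begin{equation} \label{eq:distance}
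\|a-a'\|^2\leq(k-2)\,\nu(N(a)\triangle N(a'))\quad(a'\in N(a)).
\end{equation}

\begin{claim} \label{clm:compact}
$S$ is compact.
\end{claim}
\begin{proof}[Proof of Claim \ref{clm:compact}]
Otherwise $S$ contains a sequence $(a_i)$ with pairwise distances bounded away
from zero. Replace each $a_i$, independently, with a $\nu$-random point of a
small ball around it. The sequence stays separated, and almost surely any $l$ of
its terms contain an adjacent pair. Pass to a weakly convergent subsequence. By
dominated convergence, $\int|\ip{a_i-a_j}b|\,d\nu(b)\to 0$ as $i,j\to\infty$.
Claim \ref{clm:continuity} and \eqref{eq:distance} now give adjacent terms at
arbitrarily small distance, a contradiction.
\end{proof}

The next claim is the gap mentioned in Remark \ref{rem:method}.

\begin{claim} \label{clm:gap}
For every $a\in S$, the function $\ip a\cdot$ is bounded away from zero on $N(a)$.
\end{claim}
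\begin{proof}[Proof of Claim \ref{clm:gap}]
Cover $S$ by finitely many open balls $B$ of radius $c/2$; these are cliques. If
the open set $N(a)\cap B$ is non-empty, it has positive measure. On this set we
have $\ip ab\geq\nu(N(a)\cap B)^{k-2}$ by \eqref{eq:gram}.
\end{proof}

By Claim \ref{clm:gap}, $N(a')\supseteq N(a)$ for all $a'$ close enough to $a$.
Then \eqref{eq:link} gives $\tau_{k-1}(N(a')\setminus N(a))=0$. Hence this
difference has measure zero, and $a'=a$ by \eqref{eq:distance}. So $S$ is
discrete and compact, that is, finite. It is twin-free, again by
\eqref{eq:distance}, and $(S,\nu)$ is the required weighted graph.
\end{proof}

Here are the consequences of Theorems \ref{thm:main} and \ref{thm:graphon}.

\begin{corollary} \label{cor:exact}
Every extremal graph is obtained from an expansion of a graph $F$ with
$\alpha(F)<l$ and $|V(F)|\leq C(k,l)$ by adding edges that lie in no $k$-clique.
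In particular, $f(n,k,l)$ is attained by such an expansion for every $n$.
\end{corollary}
\begin{proof}
Delete edges while keeping $\alpha<l$, until the graph is critical. By
extremality, no $k$-clique is destroyed. Now apply Theorem \ref{thm:main}(a).
\end{proof}

\begin{corollary} \label{cor:algebraic}
We have
$$
c_{k,l}=\min\{\Lambda_F(\mu):\alpha(F)<l,\ |V(F)|\leq C(k,l)\}.
$$
This number is algebraic, and there is an algorithm that, given $k$ and $l$,
computes it exactly.
\end{corollary}
\begin{proof}
An extremal graphon exists by compactness of the graphon space, so the formula
follows from Theorems \ref{thm:graphon} and \ref{thm:main}(b). It defines
$c_{k,l}$ in the first-order theory of the real field, and Tarski's effective
quantifier elimination \cite{Tar} applies.
\end{proof}

\begin{corollary} \label{cor:stability}
For every $\epsilon>0$ there are $\delta>0$ and $n_0$ with the following property.
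If $G$ has $n\geq n_0$ vertices, $\alpha(G)<l$ and
$\kappa(G)\leq(c_{k,l}+\delta)\binom nk$, then by changing at most $\epsilon n^2$
adjacencies we can turn $G$ into an expansion of a graph $F$ with $\alpha(F)<l$
and $|V(F)|\leq C(k,l)$.
\end{corollary}
\begin{proof}
A sequence of counterexamples with $\delta\to0$ and $n\to\infty$ has a
subsequence converging in the cut distance to an extremal graphon. By Theorems
\ref{thm:graphon} and \ref{thm:main}(b), this graphon is $W_{F,\mu}$ with
$|V(F)|\leq C(k,l)$. Hence our graphs have vertex partitions indexed by $V(F)$ in
which the edge densities, inside and between the parts, tend to the values of
$W_{F,\mu}$. These values are $0$ and $1$, so $o(n^2)$ changes suffice, a
contradiction.
\end{proof}

\section{The proof of Theorem \ref{thm:main}} \label{sec:proof}

Until Section \ref{sec:weighted}, $G$ is a critical extremal graph on a set $V$ of
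$n\geq R$ vertices. We will use its extremality only through \eqref{eq:degree}
and \eqref{eq:convex}. All constants may depend on $k,l$, and all of them are
computable.

\subsection{Partitions and witnesses} \label{sec:witness}

A {\em clique partition} $\cP$ is a partition of $V$ into cliques, called
{\em cells}. An edge is {\em loose} if it joins two cells whose union is not a
clique. A cell is {\em open} if it contains an end of a loose edge. The
{\em scale} of $\cP$ is
$$
m(\cP)\df\max\{s(x,y): xy\ \text{is a loose edge}\},
$$
with $m(\cP)\df0$ if there are no loose edges. In the latter case $G$ is an
expansion of a graph on $|\cP|$ vertices. So our goal is a partition of bounded
size and scale zero. Note that an edge that is loose for a refinement of $\cP$ is
also loose for $\cP$.

Criticality is used only in the following lemma.

\begin{lemma} \label{lem:witness}
Let $\cQ_0,\ldots,\cQ_J$ be clique partitions, each refining the previous one.
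Let $X_0\supseteq\ldots\supseteq X_J$, where $X_j\in\cQ_j$ and $X_J$ is open in
$\cQ_J$. Then there are numbers $\sigma_1,\ldots,\sigma_{l-1}\geq0$ such that
$$
|X_j|\leq\sum_{i:\ \sigma_i\leq m(\cQ_j)}\sigma_i\qquad(0\leq j\leq J).
$$
In particular, every open cell of a clique partition $\cP$ has size at most
$l\cdot m(\cP)$.
\end{lemma}
\begin{proof}
Let $xy$ be a loose edge of $\cQ_J$ with $x\in X_J$. Deleting it creates an
independent set $\{x,z_1,\ldots,z_{l-1}\}$, where $z_1=y$. Put
$\sigma_i\df|N[z_i]\cap X_0|$.

For all $i$ and $j$, the union of $X_j$ with the cell of $\cQ_j$ containing $z_i$
is not a clique. For $i=1$ this is because $xy$ is loose, and for $i>1$ because
$z_i\not\sim x$. Hence if $z_i\sim v$ for some $v\in X_j$, then $z_iv$ is a loose
edge of $\cQ_j$. Since $X_0\subseteq N[v]$, we get
$\sigma_i\leq s(z_i,v)\leq m(\cQ_j)$.

Finally, $\{z_1,\ldots,z_{l-1}\}$ is an independent set of maximum size in $G$.
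So the sets $N[z_i]\cap X_0$ cover $X_j$, and the bound follows. The last
statement is the case $J=0$.
\end{proof}

We do not know yet that $G$ has any clique partition of bounded size. In order to
construct one and to refine it by the same argument, we call $(\cP,m)$ a
{\em frame} if either $\cP$ is a clique partition and $m=m(\cP)>0$, or
$\cP=\{V\}$ and $m=n$ (the {\em trivial} frame).

Let $\varphi_x$ be the $\{0,1\}$-vector, indexed by the $(k-2)$-cliques of $G$,
that indicates the cliques contained in $N[x]$.

\begin{claim} \label{clm:frame}
Let $x,x'$ lie in the same cell of a frame $(\cP,m)$.
\begin{enumerate}
\item[(a)] Every cell meeting $N[x]\triangle N[x']$ has size at most $lm$.
\item[(b)] For $i\geq 1$, at most $lm^i$ cliques of size $i$ are contained in
$N[x]$ but not in $N[x']$.
\item[(c)] $\|\varphi_x-\varphi_{x'}\|^2\leq d(x,x')\,m^{k-3}\leq 2lm^{k-2}$.
\end{enumerate}
\end{claim}
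\begin{proof}
Let $y\in N[x]\setminus N[x']$. If the frame is non-trivial, then $xy$ is loose.
So $s(x,y)\leq m$, and the cell of $y$ has size at most $lm$. Both facts are
obvious for the trivial frame. This gives (a), and also
$|N[x]\setminus N[x']|\leq lm$ by Lemma \ref{lem:basic}(b).

A clique counted in (b) consists of some such $y$ and $i-1$ vertices of
$N[x]\cap N[y]$. Hence there are at most $|N[x]\setminus N[x']|\cdot m^{i-1}$ of
them. This gives (b), and also (c) when $i=k-2$.
\end{proof}

\subsection{The exchange inequality} \label{sec:exchange}

Fix a frame $(\cP,m)$. A {\em couple} is a pair $(A_1,A_2)$ of disjoint subsets
of one cell that have the same size $u\geq 1$. If $A_1\cup A_2$ is a clique, we
let
$$
\cost(A_1,A_2)\df\Bigl\|\sum_{x\in A_1}\varphi_x-\sum_{x\in A_2}\varphi_x\Bigr\|^2.
$$
Otherwise the frame is trivial, and we let $\cost(A_1,A_2)\df4u^2n^{k-2}$. By
Claim \ref{clm:frame}(c) and the triangle inequality, in both cases
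\begin{equation} \label{eq:crude}
\cost(A_1,A_2)\leq 2lu^2m^{k-2}.
\end{equation}

\begin{lemma} \label{lem:exchange}
Let $(X_1,X_2)$ and $(Y_1,Y_2)$ be couples, where the four sets are pairwise
disjoint and have $r$ vertices in total. Let $\sigma\geq2\max(r,R)$. Assume that
there are no edges between $X_i$ and $Y_i$ $(i=1,2)$, while $x\sim y$ and
$s(x,y)\geq\sigma$ for all $x\in X_1$, $y\in Y_2$. Then
$$
2|X_1||Y_2|\of{\frac\sigma{2R}}^{k-2}\leq
\cost(X_1,X_2)+\cost(Y_1,Y_2)+O_r(m^{k-3}).
$$
\end{lemma}
\begin{proof}
Put $X\df X_1\cup X_2$ and $Y\df Y_1\cup Y_2$, and let $G_1,G_2$ be the
symmetrizations along $(X_1\cup Y_1,X_2\cup Y_2)$. Let $B$ be the number of
$k$-cliques of $G$ meeting both $X$ and $Y$. Any $x\in X_1$ and $y\in Y_2$ have at
least $\sigma/2\geq R$ common neighbours outside $X\cup Y$. So by Lemma
\ref{lem:basic}(a),
$$
B\geq|X_1||Y_2|\of{\frac\sigma{2R}}^{k-2}.
$$

Count the $k$-cliques of $G_i$ that meet the doubled set $X_i$, add the results
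for $i=1,2$, and subtract twice the number of $k$-cliques of $G$ that meet $X$
but not $Y$. Call the outcome $\Delta_X$, and define $\Delta_Y$ symmetrically. No
clique of $G_i$ meets both the doubled $X_i$ and the doubled $Y_i$. Hence, by
\eqref{eq:convex},
$$
0\leq\kappa(G_1)+\kappa(G_2)-2\kappa(G)=\Delta_X+\Delta_Y-2B.
$$
It remains to show that $\Delta_X\leq\cost(X_1,X_2)+O_r(m^{k-3})$; the same
argument applies to $\Delta_Y$.

Cliques with exactly one vertex in $X$, or in the doubled $X_i$, cancel in
$\Delta_X$. Therefore $\Delta_X\leq2\binom{2|X_1|}2n^{k-2}$, which is enough if
$X$ is not a clique.

Assume that $X$ is a clique. For a clique $K$ disjoint from $X\cup Y$, let $a_i$
be the number of $x\in X_i$ with $K\subseteq N[x]$, and let $j\df k-|K|\geq2$.
The cliques whose trace on $V\setminus(X\cup Y)$ is $K$ contribute to $\Delta_X$
the amount
$$
\binom{2a_1}j+\binom{2a_2}j-2\binom{a_1+a_2}j.
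$$
For $j=2$ this equals $(a_1-a_2)^2$, and the sum of these terms is at most
$\cost(X_1,X_2)$. For $j\geq3$ it is at most $2^{r+1}$, and it vanishes when
$a_1=a_2$. If $a_1\neq a_2$, then $K$ is contained in $N[x]$ but not in $N[x']$
for some $x,x'\in X$. By Claim \ref{clm:frame}(b), there are $O_r(m^{k-3})$ such
cliques $K$ of size at most $k-3$.
\end{proof}

\subsection{Halving the scale} \label{sec:halving}

Let
$$
\delta\df\tfrac14(4R^3)^{-(k-2)}.
$$

\begin{lemma} \label{lem:packing}
For every $p$ there is $b(p)$ with the following property. If $(\cP,m)$ is a frame
with at most $p$ cells, and $m$ is large enough in terms of $p$, then $\cP$ has a
refinement with at most $b(p)$ parts such that $d(x,x')\leq2\delta m$ within
each part.
\end{lemma}
\begin{proof}
Put $\eta\df\delta/(3p)$, choose an integer $u$ with
\begin{equation} \label{eq:u}
u\of{\frac\eta{4lR}}^{k-2}\geq2l+1,
\end{equation}
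and let $t\df u^2$, $\theta\df(\eta/(4l))^{2u}$ and $\sigma\df\eta m/(2l)$.

Call a subset of a cell {\em separated} if $d(x,x')>\delta m$ for any two of its
distinct elements. It suffices to bound the size of separated sets in terms of
$p$. Indeed, we can then pick a maximal one in each cell, and assign every vertex
of the cell to a nearest element of it.

Consider a separated set. For each pair $x,x'$ in it, pick a cell $Y$ with
$|Y\cap(N[x]\triangle N[x'])|>3\eta m$. By Claim \ref{clm:frame}(a),
$|Y|\leq lm$. Colour the pair by this cell, by whether $x\sim x'$, and by the
integer part of $t\|\varphi_x-\varphi_{x'}\|^2/m^{k-2}$. By Claim
\ref{clm:frame}(c), there are at most $2p(2lt+1)$ colours.

Suppose that our set is larger than a suitable function of $p$. Then Ramsey's
theorem, followed by the pigeon-hole principle, gives a monochromatic subset $H$
with $|H|\geq t/\theta$ on which the numbers $|N[x]\cap Y|$ differ by less than
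$\eta m$. Since $|H|\geq l$, the set $H$ is a clique. For distinct $x,x'\in H$,
both $N[x]\setminus N[x']$ and $N[x']\setminus N[x]$ have more than $\eta m$
elements in $Y$. So, by Lemma \ref{lem:basic}(b), the set
$$
Y(x,x')\df\{y\in Y\cap(N[x]\setminus N[x']):s(x,y)\geq\sigma\}
$$
has at least $\eta m/2$ elements.

We now argue as in the K\H{o}v\'ari--S\'os--Tur\'an theorem. Pick two
$u$-subsets $Y_1,Y_2$ of $Y$ uniformly and independently. Call an ordered pair
$(x,x')$ {\em good} if $Y_2\subseteq Y(x,x')$ and $Y_1\subseteq Y(x',x)$. When
$\eta m\geq4u$, each pair is good with probability at least $\theta$. Fix
$Y_1,Y_2$ with at least $\theta|H|(|H|-1)$ good pairs. The first coordinates of
good pairs take at least $\theta|H|\geq t$ values; let $X_1$ consist of $t$ of
them. Define $X_2$ in the same way from the second coordinates.

Every vertex of $X_i$ is adjacent to all of $Y_{3-i}$ and to none of $Y_i$. It
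follows that $X_1\cap X_2=Y_1\cap Y_2=\emptyset$, and that $Y_1,Y_2$ are disjoint
from the clique $H$. Thus Lemma \ref{lem:exchange} applies.

For distinct $x,x'\in H$, the values $D(x,x')\df\|\varphi_x-\varphi_{x'}\|^2$ lie
in one interval $[D_0,D_0+m^{k-2}/t]$, where $D_0\leq2lm^{k-2}$. Since
$|X_1|=|X_2|$, we have
\begin{align*}
\cost(X_1,X_2)&=\sum_{x\in X_1,\,x'\in X_2}D(x,x')-
\sum_{i=1}^2\ \sum_{\{x,x'\}\subseteq X_i}D(x,x')\\
&\leq t^2(D_0+m^{k-2}/t)-t(t-1)D_0\ \leq\ (2l+1)tm^{k-2}.
\end{align*}
Also, $\cost(Y_1,Y_2)\leq2ltm^{k-2}$ by \eqref{eq:crude}. Lemma
\ref{lem:exchange} and \eqref{eq:u} now give
$$
(4l+2)tm^{k-2}\leq(4l+1)tm^{k-2}+O_p(m^{k-3}),
$$
which is false for large $m$.
\end{proof}

\begin{claim} \label{clm:path}
There is $m_0(p)\geq 1$ such that for $m\geq m_0(p)$ the refinement in Lemma
\ref{lem:packing} exists and has the following property. Let $x,x'$ lie in one
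part and $y,y'$ lie in one part, possibly the same. If $x'x$, $xy'$, $y'y$ are
edges, while $x\not\sim y$ and $x'\not\sim y'$, then $s(x,y')<m/(2R^2)$.
\end{claim}
\begin{proof}
The assumptions imply that the four vertices are distinct. By Claim
\ref{clm:frame}(c), each of the couples $(\{x\},\{x'\})$ and $(\{y\},\{y'\})$ has
cost at most $2\delta m^{k-2}$. If the conclusion failed, Lemma
\ref{lem:exchange} with $\sigma=m/(2R^2)$ would give
$8\delta m^{k-2}\leq4\delta m^{k-2}+O(m^{k-3})$.
\end{proof}

\begin{claim} \label{clm:start}
If $n\geq m_0(1)$, then $G$ has a clique partition with at most $l\cdot b(1)$ cells.
\end{claim}
\begin{proof}
Apply Claim \ref{clm:path} to the trivial frame. By \eqref{eq:degree}, any two
vertices $x,y'$ in the same part satisfy
$s(x,y')\geq n/R^2-2\delta n\geq n/(2R^2)$. So no part contains an induced path
$x'xy'y$. A graph without induced four-vertex paths has chromatic number equal to
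its clique number \cite{Sei}. This path is self-complementary, so the theorem
applies to the complement of each part. Hence each part is a union of fewer than
$l$ cliques.
\end{proof}

\begin{claim} \label{clm:halving}
Every clique partition $\cP$ with at most $p$ cells has a refinement $\cP'$ with
$m(\cP')\leq m(\cP)/2$ and
$$
|\cP'|\leq p^+\df\max\of{b(p)2^{b(p)},\ pl\cdot m_0(p)}.
$$
\end{claim}
\begin{proof}
Let $m\df m(\cP)$. If $m<m_0(p)$, split all open cells into singletons. No loose
edges remain, and the bound on $|\cP'|$ follows from Lemma \ref{lem:witness}.

Otherwise take the refinement from Claim \ref{clm:path}. Subdivide it further,
classifying vertices $v$ by the set of all parts that are contained in $N[v]$.
Let $\cP'$ be the result.

Let $xy'$ be a loose edge of $\cP'$, and let $A\ni x$ and $B\ni y'$ be the parts
containing its ends. There are $x_0\not\sim y_0$ in the $\cP'$-cells of $x$ and
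$y'$, respectively. Since $B\not\subseteq N[x_0]$, we have
$B\not\subseteq N[x]$, so $x\not\sim y$ for some $y\in B$. Likewise,
$x'\not\sim y'$ for some $x'\in A$. As $A$ and $B$ are cliques, $x'x$ and $y'y$
are edges. Claim \ref{clm:path} gives $s(x,y')<m/2$.
\end{proof}

\subsection{Termination} \label{sec:termination}

We can assume that $n\geq m_0(1)$. Let $p_0\df l\cdot b(1)$ and $p_{j+1}\df p_j^+$.
By Claims \ref{clm:start} and \ref{clm:halving}, there are clique partitions
$\cP_0,\cP_1,\ldots$, each refining the previous one, such that
$$
|\cP_j|\leq p_j,\qquad m(\cP_{j+1})\leq m(\cP_j)/2.
$$
This alone allows about $\log_2 n$ steps before the scale reaches zero. We show
that the number of steps is bounded.

Pass to the subsequence $\cQ_i\df\cP_{j_i}$, where
$$
j_0\df0,\qquad q_i\df p_{j_i},\qquad j_{i+1}\df j_i+q_i^2+lq_i,
$$
and let $\widehat m_i\df m(\cQ_i)$. The numbers $q_i$ depend only on $k$ and $l$.

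\begin{claim} \label{clm:large}
If $\widehat m_{i+1}>0$, then $\cQ_i$ has an open cell $Z_i$ with
$|Z_i|>l\widehat m_{i+1}$.
\end{claim}
\begin{proof}
Let $T$ be the union of the open cells of $\cQ_i$. A cell that is not open is
joined to every other cell either completely or not at all. Hence
$|(N[x]\cap N[y])\setminus T|$ depends only on the cells of $\cQ_i$ containing $x$
and $y$.

For each $j$ with $j_i\leq j\leq j_i+q_i^2$, pick an edge $xy$ with
$s(x,y)=m(\cP_j)$. For two indices $j<j'$ these edges correspond to the same pair
of cells of $\cQ_i$. Therefore
$$
|T|\geq m(\cP_j)-m(\cP_{j'})\geq m(\cP_{j'})\geq2^{lq_i}\widehat m_{i+1}
>lq_i\widehat m_{i+1}.
$$
Since $T$ consists of at most $q_i$ cells, the claim follows.
\end{proof}

Lemma \ref{lem:witness} is about a nested chain, and the cells $Z_i$ need not be
nested. The following weaker relation will be enough. Call $i_1<\ldots<i_h$ a
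{\em comb} if for every $g<h$ the sets $Z_{i_{g+1}},\ldots,Z_{i_h}$ lie in a
single cell of $\cQ_{i_g+1}$.

\begin{claim} \label{clm:comb}
There are computable numbers $L_h(q,a)\geq a$, independent of $G$, such that if
$Z_i$ is defined for all $i\leq L_h(q,a)$, then every $q$-colouring of the
integers in $[a,L_h(q,a)]$ contains a monochromatic comb of length $h$.
\end{claim}
\begin{proof}
We use induction on $h$, starting with $L_1(q,a)\df a$. For the inductive step, let
$$
a_0\df a,\qquad a_{e+1}\df L_h(q\cdot q_{a_e},a_e)+1\quad(0\leq e\leq q),\qquad
L_{h+1}(q,a)\df a_{q+1}-1.
$$
On the block $[a_e,a_{e+1})$, refine the colour of $i$ by recording the cell of
$\cQ_{a_e}$ that contains $Z_i$. By induction, each block contains a comb of
length $h$ that is monochromatic in this refined colouring.

Two of these $q+1$ combs, in blocks $e<e'$ say, have the same original colour.
Let $i$ be any member of the earlier one. The sets of the later comb lie in one
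cell of $\cQ_{a_{e'}}$, and hence in one cell of $\cQ_{i+1}$. So $i$ followed by
the later comb is a monochromatic comb of length $h+1$.
\end{proof}

Let $L\df L_{l+1}(1,0)$, and assume that $\widehat m_{L+1}>0$. By Claims
\ref{clm:large} and \ref{clm:comb}, there is a comb $i_1<\ldots<i_{l+1}$. Apply
Lemma \ref{lem:witness} to the open cell $Z_{i_{l+1}}$ and the cells containing it
in the preceding partitions $\cQ_i$. We obtain numbers
$\sigma_1,\ldots,\sigma_{l-1}$.

Let $1\leq g\leq l$. The cell of $\cQ_{i_g+1}$ in this chain contains
$Z_{i_{g+1}}$, so its size exceeds $l\widehat m_{i_{g+1}+1}$. Hence one of our
numbers lies in the interval
$$
\left(\widehat m_{i_{g+1}+1},\ \widehat m_{i_g+1}\right].
$$
These $l$ intervals are pairwise disjoint, and there are only $l-1$ numbers, a
contradiction.

Thus $m(\cQ_{L+1})=0$. This proves part (a) of Theorem \ref{thm:main}, with
$$
C(k,l)\df\max\of{R,\ m_0(1),\ q_{L+1}}.
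$$

\subsection{Weighted graphs} \label{sec:weighted}

It remains to prove part (b). Let $(F,\mu)$ be optimal and twin-free, and let $G$
be its expansion with parts of sizes $\mu(v)n+O(1)$, where $n\to\infty$. We check
the three properties of $G$ that were used above.

First, $G$ is critical. Indeed, suppose that $\alpha(G-xy)<l$. If $x,y$ are in
different parts, then the corresponding edge can be deleted from $F$. If they are
in the same part, then the corresponding vertex can be replaced with two
non-adjacent copies of half its weight. Both operations keep $\alpha<l$ and
strictly decrease $\Lambda_F(\mu)$, which is impossible.

Second, $\mu$ is an interior minimum of $\Lambda_F$ on the simplex. So all partial
derivatives of $\Lambda_F$ at $\mu$ are equal, and by Euler's identity their value
is $kc_{k,l}$. This gives $\mu(N[v])^{k-1}\geq c_{k,l}\geq R^{-k}$. Since
$k/(k-1)<2$, the bound \eqref{eq:degree} holds for large $n$.

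Third, the number of $k$-cliques in an expansion of $F$ is a polynomial in the
part sizes, with leading form $\Lambda_F/k!$. The quantity
$\kappa(G_1)+\kappa(G_2)-2\kappa(G)$ is its second difference in a direction whose
coordinates sum to zero. The Hessian of $\Lambda_F$ at $\mu$ is non-negative in
such directions. Hence, for sets $A_1,A_2$ of bounded size, \eqref{eq:convex}
holds up to an error $O(n^{k-3})$, with a constant depending on $(F,\mu)$.

Every edge $xy$ of $G$ has $s(x,y)\geq n\min_v\mu(v)-O(1)$, so every frame has
$m=\Omega(n)$. Lemma \ref{lem:exchange} therefore remains true, with a different
constant in its error term. That constant affects only how large $m$ must be in
Lemma \ref{lem:packing} and Claim \ref{clm:path}; it does not affect $b(p)$. For
large $n$, every frame with at most $q_{L+1}$ cells meets this requirement. So
Claims \ref{clm:start} and \ref{clm:halving} produce the partitions
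$\cP_0,\ldots,\cP_{j_{L+1}}$ with the same bounds $p_j$ as before. By Section
\ref{sec:termination}, $G$ has at most $q_{L+1}$ twin classes. It has exactly
$|V(F)|$ of them, and the proof of Theorem \ref{thm:main} is complete.

\section{Conclusion}

We have shown that for every pair $(k,l)$, the problem of Erd\H{o}s reduces to
minimizing one of finitely many polynomials, over a simplex in the asymptotic
version and over its integer points in the exact one. The proof does not identify
the optimal graphs, and it yields no new value of $c_{k,l}$.

The first open question is the true order of $C(k,l)$. The recursion in Claim
\ref{clm:comb} makes our bound enormous, whereas the known optimal graphs have at
most 16 vertices. Can $C(k,l)$ be bounded by a polynomial in $R(k,l)$?

Second, is the optimal twin-free weighted graph always unique? Theorem
\ref{thm:main}(b) leaves finitely many candidates for $F$, but it does not exclude
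a continuum of optimal weights.

Finally, can the method say anything about Ramsey multiplicity, where one
minimizes $t(K_k,W)+t(K_k,1-W)$? The second variation is still positive
semi-definite there. But its kernel no longer vanishes on non-adjacent pairs, and
this vanishing is what produced our gap.

\end{document}
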